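\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sd}{\mathbb{S}^2}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gaussian curvature in a subdomain of $\Sd$: a short proof]
{A short existence proof for the prescribed Gaussian curvature problem in a
subdomain of $\Sd$ with Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Prescribed Gaussian curvature, Neumann boundary condition, deformation lemma.}
\subjclass[2020]{35J20, 58J32.}

\begin{document}

\begin{abstract}
L\'opez-Soriano and Ruiz proved that the Neumann problem for
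$$-\Delta u+2=2K(x)e^u$$
is solvable in a smooth domain $\Sigma\subsetneq\Sd$ of area larger than $2\pi$,
provided that $K$ is positive somewhere and has no zeros on $\partial\Sigma$.
We give a short, self-contained proof of their theorem.

The monotonicity trick and the Li--Shafrir quantization theorem are replaced by an
explicit flow, which lowers the energy while driving its orbits towards
concentration, and by one integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the boundary value problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta u+2=2K(x)e^u \qquad & \text{in }\Sigma,\\[2pt]
\frac{\partial u}{\partial n}=0 & \text{on }\partial\Sigma,
\end{array}\right.
\end{equation}
where $\Sigma$ is a smooth domain of the round unit sphere $(\Sd,g_0)$, with
$\partial\Sigma\neq\emptyset$, and $K\in C^1(\overline\Sigma)$. The equation says
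that the metric $e^ug_0$ has Gaussian curvature $K$; see \cite{KW} for the
corresponding question on closed surfaces.

Every solution satisfies $2\int_\Sigma Ke^u=\rho$, where
$$\rho:=2|\Sigma|<8\pi.$$
Hence the following hypothesis is necessary:
\begin{enumerate}[label=(H1), ref=(H1)]
\item\label{H1} $K$ is positive at some point of $\Sigma$.
\end{enumerate}
Up to additive constants, the solutions of \eqref{eq} are the critical points of
$$I(u)=\frac12\int_\Sigma|\nabla u|^2-J(u),\qquad J(u)=\rho\log\int_\Sigma Ke^u,$$
among the functions with zero mean and $\int_\Sigma Ke^u>0$.

For $\rho<4\pi$, Chang and Yang \cite{CY} obtained a solution as a minimizer. In the
range $4\pi<\rho<8\pi$, Guo and Hu \cite{GH} treated the case $K<0$ on
$\partial\Sigma$, and Wang \cite{W} the case of a disconnected boundary on which
$K>0$ (see the comments on the latter in \cite{LR}). L\'opez-Soriano and Ruiz
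\cite{LR} then showed that it is enough to assume:
\begin{enumerate}[label=(H2), ref=(H2)]
\item\label{H2} $K$ has no zeros on $\partial\Sigma$.
\end{enumerate}

\begin{theorem}[\cite{LR}]\label{main}
Let $\Sigma\subsetneq\Sd$ be a smooth domain with nonempty boundary and
$|\Sigma|>2\pi$. If $K\in C^1(\overline\Sigma)$ satisfies \ref{H1} and \ref{H2},
then \eqref{eq} has a solution $u\in C^2(\overline\Sigma)$, which is smooth if $K$ is.
\end{theorem}

The proof in \cite{LR} sets up a min-max scheme, solves the problem for almost every
value of the parameter by Struwe's monotonicity trick \cite{St}, and reaches the
given value through the blow-up theory of Brezis--Merle and Li--Shafrir
\cite{BM,LS}, in its Neumann version. Two other routes are known for problems of
this type. Lucia's deformation lemma \cite{Lu} can replace the monotonicity trick,
as in \cite{Ba}, but it gives solutions for nearby parameters, so a compactness
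theorem is still needed. More recently, Malchiodi, Malizia and Martinazzi \cite{MMM}
proved the Palais--Smale condition for non-resonant parameters, on closed surfaces
and for positive $K$, by an analysis of bubble trees and necks.

Our purpose is to prove Theorem \ref{main} without any of these tools. Instead of
keeping a deformation bounded, we push it outwards. If $I$ has no critical points,
an explicit flow lowers $I$ and carries a whole sublevel $\{I\le b\}$ into the
region where $J$ is large. The only possible obstruction is a function with $J(u)$
large and
\begin{equation}\label{obstruction}
\nabla J(u)=\kappa u,\qquad 0\le\kappa\le1.
\end{equation}
But in $\{I\le b\}$, large values of $J$ force $e^u$ to concentrate at a single
boundary point, and then an integration by parts in \eqref{obstruction} shows that
$\kappa$ is close to $\rho/4\pi>1$. So there is no obstruction. Applying the flow to
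a disk of bubbles, we contract a component of $\partial\Sigma$ inside a small
neighborhood of $\partial\Sigma$, which is absurd. Besides linear elliptic theory,
we only quote Moser's inequality and the Riemann mapping theorem for smooth domains.

Several ingredients are borrowed. Proposition \ref{conc}, and the idea that an
energy bound keeps concentration away from the zeros of $K$, are from \cite{LR}. Our
proof of it combines a truncation of Chen and Li \cite{CL} with the concentration
measure of Lions \cite{Li}. The use of bubbles and of a center of mass goes back to
\cite{DJLW,W}. The integration by parts is the symmetrization method of Senba,
Ohtsuka and Suzuki \cite{SS,OS}. Flows modified so as to control a second functional
appear in \cite{Sc,Ma,Lu}, the last being the closest to ours. What we add is the
outward flow of Lemma \ref{flow}, and the observation that it reduces the whole
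compactness question to \eqref{obstruction}.

Section 2 contains the notation and the concentration result. Theorem \ref{main} is
proved in Section 3.

\section{Notations and preliminary results}

From now on the hypotheses of Theorem \ref{main} are in force, so that
$4\pi<\rho<8\pi$. We write $s^+=\max\{s,0\}$, $B_r$ for the open disk of radius $r$
about the origin of $\R^2=\C$, and $B=B_1$. Moser's inequality \cite{Mo} is used in
the form
\begin{equation}\label{moser}
\log\int_Be^w\,dx\le\frac1{16\pi}\int_B|\nabla w|^2\,dx+C\qquad
\text{for all }w\in H^1_0(B).
\end{equation}

Let $\Gamma$ be a component of $\partial\Sigma$, and $U$ the component of
$\Sd\setminus\Gamma$ that contains $\Sigma$. By the Riemann mapping theorem and the
Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, there is a conformal map
\begin{equation}\label{riemann}
z:\overline U\to\overline B,
\end{equation}
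which is a smooth diffeomorphism up to the boundary and vanishes at any prescribed
point of $\Sigma$. Since $\Sigma$ and $U$ agree near $\Gamma$, every boundary point
is the center of arbitrarily small conformal charts of $\overline\Sigma$ onto the
half-disk $B\cap\{x_2\ge0\}$. In such a chart we extend all functions evenly to $B$;
this doubles their Dirichlet integrals. At interior points we use conformal charts
onto $B$. The area element in conformal coordinates is written $\omega\,dx$, with
$\omega$ Lipschitz and bounded away from zero.

We work in the Hilbert space
$$H=\Big\{u\in H^1(\Sigma):\int_\Sigma u=0\Big\},\qquad
\langle u,v\rangle=\int_\Sigma\nabla u\cdot\nabla v,\qquad
\|u\|^2=\langle u,u\rangle.$$
By \eqref{moser}, bounded subsets of $H$ have exponentials bounded in every $L^s$,
$s<\infty$. It follows, as usual, that $u\mapsto e^u$ is smooth from $H$ to
$L^2(\Sigma)$ and sends weakly convergent sequences to strongly convergent ones.
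Thus $I$ and $J$ are smooth on the open set
$$X=\Big\{u\in H:\int_\Sigma Ke^u>0\Big\}.$$
By \ref{H1}, $X$ contains $tK$ minus its mean, for $t$ large. The gradient
$T=\nabla J$ is determined by
\begin{equation}\label{T}
-\Delta T(u)=\rho\,\frac{Ke^u}{\int_\Sigma Ke^u}-2\ \text{ in }\Sigma,\qquad
\frac{\partial T(u)}{\partial n}=0\ \text{ on }\partial\Sigma,
\end{equation}
and $\nabla I(u)=u-T(u)$. If $u$ is a critical point of $I$, adding a constant so
that $2\int_\Sigma Ke^u=\rho$ gives a weak solution of \eqref{eq}. Its regularity
follows from $L^s$ and Schauder estimates.

For $b\in\R$ let $I^b=\{u\in X:I(u)\le b\}$. On this set
\begin{equation}\label{Jbelow}
J(u)\ge\tfrac12\|u\|^2-b\ge-b,
\end{equation}
so $\int_\Sigma Ke^u$ stays away from zero. Consequently,
\begin{equation}\label{weak}
u_n\in I^b,\ \ u_n\weakto u\quad\Longrightarrow\quad
u\in I^b,\ \ J(u_n)\to J(u),\ \ T(u_n)\to T(u).
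\end{equation}
In particular, $I^b$ is closed in $H$.

\begin{proposition}\label{conc}
Let $u_n\in I^b$ with $J(u_n)\to+\infty$. Then, along a subsequence,
$$\mu_n:=\frac{e^{u_n}}{\int_\Sigma e^{u_n}}\weakto\delta_p$$
as measures on $\overline\Sigma$, where $p\in\partial\Sigma$ and $K(p)>0$.
\end{proposition}

\begin{proof}
Since $J$ is bounded above on bounded sets, $A_n:=\|u_n\|\to\infty$. By \eqref{Jbelow},
\begin{equation}\label{total}
\log\int_\Sigma e^{u_n}\ge\frac{A_n^2}{2\rho}-C.
\end{equation}
We may assume that $|\nabla u_n|^2/A_n^2\weakto\nu$, a probability measure on
$\overline\Sigma$. Set $k(q)=1$ for $q\in\Sigma$ and $k(q)=2$ for
$q\in\partial\Sigma$. We claim that every point $q$ with $k(q)\nu(\{q\})\le1$ has a
neighborhood $W$ in $\overline\Sigma$ with $\mu_n(W)\to0$.

Fix $\theta\in(1,8\pi/\rho)$. Choose a cutoff function $\chi$, supported in a chart
at $q$ and equal to $1$ on a neighborhood $W$ of $q$, with
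$k(q)\int\chi^2\,d\nu<\theta$. Let $w_n=(u_n-A_n^{3/2})^+$. Then
$|\nabla w_n|\le|\nabla u_n|$ and $w_n\le u_n^2/A_n^{3/2}$, so
$\|w_n\|_{L^2}\le CA_n^{1/2}$ by the Sobolev inequality. Read in the chart,
$\chi w_n$ belongs to $H^1_0(B)$, and for large $n$ its Dirichlet integral is
$$k(q)\int_\Sigma|\nabla(\chi w_n)|^2\le
k(q)\big(\|\chi\nabla u_n\|_{L^2}+CA_n^{1/2}\big)^2\le\theta A_n^2.$$
Since $u_n\le A_n^{3/2}+\chi w_n$ on $W$, inequality \eqref{moser} gives
$$\log\int_We^{u_n}\le A_n^{3/2}+\frac{\theta}{16\pi}A_n^2+C.$$
As $\frac\theta{16\pi}<\frac1{2\rho}$, the claim follows from \eqref{total}.

A point $p$ with $k(p)\nu(\{p\})>1$ lies on $\partial\Sigma$ and has
$\nu(\{p\})>1/2$, so there is at most one. By the claim and the compactness of
$\overline\Sigma$, there is exactly one, and $\mu_n\weakto\delta_p$. Finally
$K(p)=\lim\int K\,d\mu_n\ge0$, and \ref{H2} gives $K(p)>0$.
\end{proof}

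\section{Proof of Theorem \ref{main}}

We begin with the disk of bubbles. Suppose that $K>0$ on a component $\Gamma$ of
$\partial\Sigma$, and take $z$ as in \eqref{riemann}, vanishing at a point of
$\Sigma$. Then $z\ne0$ on $\partial\Sigma$. The center of mass
$$P(u)=\frac{\int_\Sigma ze^u}{\int_\Sigma e^u}\in\C$$
is continuous on $H$.

\begin{lemma}\label{bubbles}
In this situation there is a continuous map $B\ni a\mapsto\psi_a\in X$ such that
$\sup_{a\in B}I(\psi_a)<\infty$ and
$$J(\psi_a)\to+\infty,\qquad P(\psi_a)-a\to0\qquad\text{as }|a|\to1.$$
\end{lemma}

\begin{proof}
Identify $\Sigma$ with $z(\Sigma)\subset B$. It contains a ring $\{r_0<|z|<1\}$ on
which $K\ge c_0>0$. Define
$$\psi_a=tK-4\log|1-\bar az|-m_a,$$
where $m_a$ is the constant that makes the mean zero and $t>0$ is to be chosen. We
have $1-|z|\le|1-\bar az|\le2$. Hence $Ke^{tK}|1-\bar az|^{-4}$ is at least
$c_0e^{tc_0}/16$ on the ring, and at least $-\|K\|_\infty(1-r_0)^{-4}$ elsewhere. We
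can therefore fix $t$ so that $\psi_a\in X$ for all $a\in B$. The same bounds on
$|1-\bar az|$ show that $m_a$ is bounded.

Put $\ell=-\log(1-|a|^2)$. Expanding $(1-\bar az)^{-1}$ and $(1-\bar az)^{-2}$ in
powers of $z$, we find
$$\int_B\frac{|a|^2\,dx}{|1-\bar az|^2}=\pi\ell,\qquad
\int_B\frac{dx}{|1-\bar az|^4}=\pi e^{2\ell}.$$
The first identity gives $\|\psi_a\|\le4\sqrt{\pi\ell}+C$. Since the second
integrand is uniformly bounded off the ring, the second identity gives
$\int_\Sigma Ke^{\psi_a}\ge ce^{2\ell}-C$ with $c>0$. So, as $|a|\to1$,
$$J(\psi_a)\ge2\rho\ell-C\to+\infty,\qquad
I(\psi_a)\le(8\pi-2\rho)\ell+C\sqrt\ell+C\to-\infty.$$
By continuity, $I(\psi_a)$ is bounded above on $B$. Finally,
$|1-\bar az|\ge|z-a|$ implies $e^{\psi_a}\le C|z-a|^{-4}$, while
$\int_\Sigma e^{\psi_a}\to\infty$. Thus $P(\psi_a)-a\to0$.
\end{proof}

The next lemma is the heart of the argument. For $b,R\in\R$ we write
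$$E^b_R=\{u\in I^b:J(u)>R\}.$$

\begin{lemma}\label{flow}
Assume that $I$ has no critical points, and that
\begin{equation}\label{exit}
T(u)\ne\kappa u\qquad\text{whenever }u\in I^b,\ \ J(u)=R,\ \ 0\le\kappa\le1.
\end{equation}
Then there are $t_0>0$ and a continuous map $\eta:[0,t_0]\times I^b\to I^b$ with
$$\eta(0,u)=u,\qquad\eta(t,E^b_R)\subset E^b_R\ \text{ for all }t,\qquad
\eta(t_0,I^b)\subset E^b_R.$$
\end{lemma}

\begin{proof}
For $u\in X$, let $\Pi(u)$ be the point nearest to $u$ in the closed ball of $H$
with center $0$ and radius
$$r(u)=\|T(u)\|+(R-J(u))^+.$$
Thus $\Pi(u)=\kappa(u)u$ with $\kappa(u)\in[0,1]$ (we put $\kappa(0)=1$), and
$\|\Pi(u)\|=r(u)$ if $\kappa(u)<1$. Define
$$V(u)=T(u)-\Pi(u).$$
This field is locally Lipschitz, because the projection onto a ball is Lipschitz in
both the point and the radius. It has three properties.

\smallskip
(a) \emph{$\langle\nabla I,V\rangle\le-\|V\|^2$ on $X$.} Indeed, $T(u)$ belongs to
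the ball, so $\langle u-\Pi(u),T(u)-\Pi(u)\rangle\le0$; and
$\nabla I(u)=(u-\Pi(u))-V(u)$.

\smallskip
(b) \emph{$\langle\nabla J,V\rangle\ge0$ where $J\ge R$.} Indeed, there
$\|\Pi(u)\|\le\|T(u)\|$.

\smallskip
(c) \emph{$\|V\|\ge\delta$ on $N:=I^b\setminus E^b_R$, for some $\delta>0$.}
Otherwise take $u_n\in N$ with $V(u_n)\to0$. By \eqref{Jbelow}, $N$ is bounded, so
we may assume that $u_n\weakto u$ and $\kappa(u_n)\to\kappa$. By \eqref{weak},
$u\in N$ and $T(u)=\kappa u$. Since $u$ is not a critical point, $\kappa<1$. Then,
for large $n$,
$$0\le R-J(u_n)=\|\Pi(u_n)\|-\|T(u_n)\|\le\|V(u_n)\|\to0.$$
So $J(u)=R$, in contradiction with \eqref{exit}.

\smallskip
Let $\eta$ be the flow of $V/(1+\|V\|)$. By (a), orbits starting in $I^b$ remain in
$I^b$. They exist for all $t\ge0$, because their speed is at most $1$ and
$I^b\subset X$ is closed in $H$. By (b), an orbit that enters $E^b_R$ never leaves
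it. As long as an orbit is in $N$, (a) and (c) show that $I$ decreases at a rate of
at least $\delta^2/(1+\delta)$; but $-R\le I\le b$ on $N$. Hence any positive
$t_0>(b+R)(1+\delta)/\delta^2$ will do.
\end{proof}

It remains to check \eqref{exit}.

\begin{proposition}\label{virial}
For every $b\in\R$, condition \eqref{exit} holds for all sufficiently large $R$.
\end{proposition}

\begin{proof}
Suppose that $u_n\in I^b$, $J(u_n)\to+\infty$ and $v_n:=T(u_n)=\kappa_nu_n$, with
$\kappa_n\in[0,1]$. Passing to a subsequence, $\kappa_n\to\kappa\le1$ and
$\mu_n\weakto\delta_p$ as in Proposition \ref{conc}. Since $K(p)>0$, the functions
$$f_n=\rho\,\frac{Ke^{u_n}}{\int_\Sigma Ke^{u_n}}=\rho\,\frac{K\mu_n}{\int K\,d\mu_n}$$
are bounded in $L^1$. It follows that $v_n$ is bounded in $L^2$. Indeed, if
$\phi_n\in H$ solves $-\Delta\phi_n=v_n$ with Neumann condition, then by \eqref{T}
$$\|v_n\|_{L^2}^2=\int_\Sigma f_n\phi_n\le C\|\phi_n\|_{L^\infty}
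\le C\|\phi_n\|_{H^2}\le C\|v_n\|_{L^2}.$$

Take a chart at $p$ on whose closure $K>0$, extend evenly, and put
$g_n=\omega f_n>0$. The mass of $g_n$ in $B$ tends to $2\rho$, and its mass outside
any neighborhood of $0$ tends to zero. Each $g_n$ belongs to $W^{1,1}(B)\cap L^3(B)$,
which justifies the computations below. By \eqref{T}, $-\Delta v_n=g_n-2\omega$
weakly in $B$. Therefore
$$v_n(x)=-\frac1{2\pi}\int_B\log|x-y|\,g_n(y)\,dy+h_n(x),$$
where $\Delta h_n=2\omega$ and $h_n$ is bounded in $L^2(B)$. By interior estimates,
$|\nabla h_n|\le C$ in $B_{1/2}$. Moreover,
$\nabla\log g_n=\nabla u_n+\nabla\log(\omega K)$ and $\kappa_nu_n=v_n$. So, uniformly
in $B_{1/2}$,
$$-\kappa_n\nabla g_n(x)=g_n(x)\left(\frac1{2\pi}\int_B\frac{x-y}{|x-y|^2}\,g_n(y)\,dy+O(1)\right).$$
Multiply by a field $Y\in C_c^\infty(B_{1/2};\R^2)$ with $Y(x)=x$ near $0$, and
integrate. Integrating by parts on the left and symmetrizing in $(x,y)$ on the
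right, we get
\begin{multline*}
\kappa_n\int_Bg_n\dive Y\,dx=\frac1{4\pi}\int_B\int_B
\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\,g_n(x)g_n(y)\,dx\,dy\\
+O\Big(\int_B|Y|g_n\,dx\Big).
\end{multline*}
The kernel is bounded, and equals $1$ near $(0,0)$. Also $Y(0)=0$ and $\dive Y(0)=2$.
In the limit, $4\rho\kappa=(2\rho)^2/4\pi$. That is, $\kappa=\rho/4\pi>1$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $I$ has no critical points. By Proposition \ref{virial}, Lemma
\ref{flow} applies for every $b$ and all large $R$.

If $K<0$ on $\partial\Sigma$, take $b$ with $I^b\ne\emptyset$. By Proposition
\ref{conc}, $E^b_R$ is empty for large $R$. This contradicts
$\eta(t_0,I^b)\subset E^b_R$.

Otherwise, by \ref{H2}, $K>0$ on some component of $\partial\Sigma$. Take $\psi_a$
from Lemma \ref{bubbles} and $b=\sup_{a\in B}I(\psi_a)$. Since $z\ne0$ on
$\partial\Sigma$, Proposition \ref{conc} shows that $P\ne0$ on $E^b_R$ for large $R$.
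Fix such an $R$ for which Lemma \ref{flow} also applies, and then $r<1$ so close to
$1$ that
$$\psi_a\in E^b_R\quad\text{and}\quad|P(\psi_a)-a|<r\qquad\text{for }|a|=r.$$
Consider the continuous maps
$$F_t:\overline{B_r}\to\C,\qquad F_t(a)=P(\eta(t,\psi_a)),\qquad0\le t\le t_0.$$
None of them vanishes on $\partial B_r$, since $E^b_R$ is invariant. The loop
$F_0|_{\partial B_r}$ winds once around the origin, hence so does
$F_{t_0}|_{\partial B_r}$. But $F_{t_0}$ has no zeros in $\overline{B_r}$, because
$\eta(t_0,I^b)\subset E^b_R$. This contradiction shows that $I$ has a critical
point, which yields a solution of \eqref{eq}.
\end{proof}

\begin{remark}
The inequality $\rho<8\pi$ enters only through Proposition \ref{conc}. The
inequality $\rho>4\pi$ is used twice: it bounds the energy of the bubbles from
above, and it excludes \eqref{obstruction}. The relation $\rho=2|\Sigma|$ plays no
other role than to fix the constant in \eqref{T}. With $2$ replaced there by
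$\rho/|\Sigma|$, the same proof solves the Neumann mean field equation for every
$\rho\in(4\pi,8\pi)$, whatever the area of $\Sigma$.
\end{remark}

\end{document}
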